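# A short proof that stationary hypercurrents of density at most two are regular almost everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Spolaor proved that the singular set of a stationary integral hypercurrent of density at most two has measure zero. We give a short proof from classical varifold theory and linear elliptic estimates. It uses no multivalued functions, Lipschitz approximation or center manifold. Unique continuation is reduced to a second derivative test at one radius, against one minimal graph.

## 1. Introduction

Let $T$ be an $m$-dimensional integral current in an open set $U\subset\mathbb R^{m+1}$. We call $T$ *stationary* if $\partial T=0$ in $U$ and the associated varifold is stationary. This is the setting of [HS2]; the boundary condition is explicit in Theorem 3.1 there, from which the main theorem is deduced. A point of $\operatorname{spt}T$ is *regular* if near it $T$ is an integer multiple of a smooth embedded hypersurface. The other points of $\operatorname{spt}T$ form the relatively closed set $\operatorname{Sing}T$.

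**Theorem A** ([HS2, Theorem 1.1]). *If $T$ is stationary and $\Theta_T\le2$ in $U$, then $\mathcal H^m(\operatorname{Sing}T)=0$. Moreover, there is an open set $\mathcal O$ with $\|T\|(U\setminus\mathcal O)=0$ and $\dim(\operatorname{Sing}T\cap\mathcal O)\le m-1$.*

### Previous proofs

I know of three routes to Theorem A.

1. Hirsch and Spolaor [HS2] prove a separation lemma using Simon's theorem on cylindrical tangent cones, and deduce a strong Lipschitz approximation. They then invoke the whole Almgren program as adapted in [HS1], including multivalued gradient Young measures, center manifolds, intervals of flattening and a final blow-up.
2. As noted in [HS2], the separation lemma can instead be combined with the multiplicity-two $\varepsilon$-regularity theorem of Becker-Kahn, Minter and Wickramasekera [BMW]. One then applies the branch set estimates of [SW] or [KMW].
3. Two 2026 preprints of OpenAI prove almost-everywhere regularity [O1] and the dimension bound $m-1$ [O2] for all stationary integral varifolds. The proof in [O1] establishes a signed excess inequality by a multiscale induction on the multiplicity. It then glues local minimal graphs into a center manifold and runs a frequency argument over it.

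These works also prove stronger statements, which we neither use nor reprove. This includes the auxiliary small-excess dimension bound [HS2, Theorem 3.1].

### What is new

The contribution is a much shorter proof of Theorem A that uses no result from the works above. Near a typical point of density two, let $H(r)$ be a weighted integral, over the ball of radius $r$, of the squared vertical thickness of the support. We show that $H$ vanishes to infinite order at $0$. If $H$ is positive, we minimize

$$\log r-\sqrt r-H(r)^{1/Q}-\tau\log H(r),$$

with $Q$ large and $\tau$ small. At the minimum point, the frequency $rH'/H$ decreases at a definite rate. Minimality also bounds $H$ just outside that radius, and this yields one minimal graph accurate enough to show that the frequency cannot decrease so fast. This choice of radius replaces the center manifold.

The preparatory estimates are also simpler. We separate sheets using the level sets of a BV function, and we prove higher integrability directly on the support.

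Several ideas are borrowed:

- Deriving a reverse Hölder inequality from separation is the idea of [HS2].
- The height bound from monotonicity goes back to Hardt and Simon [HaS], and the level-set argument to Gehring [Ge].
- The plan "infinite-order contact, then unique continuation" was proposed in [BDD].
- Correcting minimal graphs by Jacobi fields appears in [BDF] and [O1].
- The final computation is a variant of those of Almgren [Alm] and Garofalo–Lin [GL].

## 2. Preliminaries

Write $X=(x,y)\in\mathbb R^m\times\mathbb R$ and $e=(0,1)$. Balls in $\mathbb R^{m+1}$ are denoted $\mathbf B_r(p)$, balls in $\mathbb R^m$ are denoted $B_r$, and $\mathbf C_r=B_r\times(-2,2)$. Let $\mu=\|T\|$, let $\Theta$ be its density, and let $\nu=(\nu_x,\nu_y)$ be the unit normal orienting $T$. Put

$$v^\top=v-(v\cdot\nu)\nu,\qquad \operatorname{div}_TZ=\operatorname{div}Z-\nu\cdot DZ\,\nu,\qquad \Delta_Tu=\operatorname{div}_T\nabla u .$$

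Stationarity means $\int\operatorname{div}_TZ\,d\mu=0$ for compactly supported $Z$.

Besides linear elliptic theory [GT], we use the following classical facts; see [All], [Si], and [Wh] for (F4). Here $\sigma$ is the weight of a stationary integral $m$-varifold with unit normal $\nu$.

- **(F1) Monotonicity.** We have $\Theta_\sigma\ge1$ on $\operatorname{spt}\sigma$, $\sigma=\Theta_\sigma\mathcal H^m\llcorner\operatorname{spt}\sigma$, and
$$t^{-m}\sigma(\mathbf B_t(q))-\omega_m\Theta_\sigma(q)=\int_{\mathbf B_t(q)}\frac{((X-q)\cdot\nu)^2}{|X-q|^{m+2}}\,d\sigma .$$
- **(F2) Mean value inequality.** If $u\ge0$ and $\Delta_Tu\ge0$, then $\omega_mt^mu(q)\le\int_{\mathbf B_t(q)}u\,d\sigma$ for $q\in\operatorname{spt}\sigma$.
- **(F3) Allard's theorems.** Stationary integral varifolds with bounded mass subconverge to a stationary integral varifold. Where the limit is a plane of multiplicity one, the convergence is locally smooth. Points of density one are regular.
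- **(F4) Stratification.** Outside a set of dimension at most $m-2$ (empty if $m=1$), each point of the support has a tangent cone invariant under an $(m-1)$-dimensional space of translations.
- **(F5) Level sets.** Locally $\nu\mu=-Df$ for an integer-valued BV function $f$. The measures $\mu_j=|D1_{\{f\ge j\}}|$ are weights of integral varifolds, with $\mu=\sum_j\mu_j$ and $\nu\mu_j=-D1_{\{f\ge j\}}$.

We prove the following pointwise statement.

**Theorem B.** *Let $T$ be stationary. Suppose that the blow-ups of $\mu$ at $0$ converge to $2\mathcal H^m\llcorner e^\perp$, and that*

$$\int_{\mathbf B_r(0)}\big(|\nu-e|+|\Theta-2|\big)\,d\mu=o(r^m).\tag{1}$$

*Then $0$ is a regular point.*

**Theorem B implies Theorem A.** At $\mu$-almost every point there is an approximate tangent plane, the density is $1$ or $2$, and the point is a Lebesgue point of $\nu$ and $\Theta$. Such a point is regular by (F3) or Theorem B. Hence $\mu(\operatorname{Sing}T)=0$, and (F1) gives $\mathcal H^m(\operatorname{Sing}T)=0$. The open set $\mathcal O=U\setminus\operatorname{Sing}T$ has full measure and contains no singular point, which gives the second assertion. ∎

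### Normalization

From now on we assume the hypotheses of Theorem B. Constants $c,C>0$ depend only on $m$. We fix a small $\varepsilon=\varepsilon(m)>0$; in expressions of the form $C\varepsilon$, the constant is independent of this choice.

After a dilation, restrict $T$ to $\mathbf C_2$ and call its support $\Sigma$. By (F1) and the convergence of the blow-ups, we may assume

$$|y|\le\varepsilon|x|\ \text{ on }\Sigma,\qquad \mu(\mathbf B_t(q))\le(2+\varepsilon)\omega_mt^m\quad(q\in\mathbf C_2,\ t>0).\tag{2}$$

Also $y=o(|x|)$ on $\Sigma$ as $x\to0$. The function $f$ is locally constant off $\Sigma$. By (1), we may take $f=0$ on $\{y>\varepsilon|x|\}$ and $f=2$ on $\{y<-\varepsilon|x|\}$. Thus every vertical line over $B_2$ meets $\Sigma$, and

$$\int_{B\times\mathbb R}\nu_y\,d\mu=2|B|\qquad\text{for Borel sets }B\subset B_2.\tag{3}$$

These properties persist under further magnification.

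Let $u_+(x)$ and $u_-(x)$ be the largest and smallest $y$ with $(x,y)\in\Sigma$. Define

$$h=\frac{u_++u_-}2,\qquad w=\frac{u_+-u_-}2,\qquad \eta_r=\Big(1-\frac{|x|^2}{r^2}\Big)_+^3,\qquad H(r)=2\int w^2\eta_r\,dx .$$

The function $H$ is nondecreasing and $C^2$. Finally, put

$$S=\{\nu_y<\tfrac12\},\qquad \lambda=\nu_y\,\mu\llcorner(\Sigma\setminus S).$$

By the area formula and (3), the fibre of $\Sigma$ over almost every $x$ is finite and satisfies $\sum\Theta\operatorname{sgn}\nu_y=2$. Let $k(x)$ count its points in $S$, with multiplicity. Then $\int_{B_r}k\le\mu(S\cap\mathbf C_r)$, and at most $2+k$ points of the fibre lie outside $S$. If $k=0$, the fibre counted with multiplicity is exactly $(x,u_+),(x,u_-)$. Hence, for bounded Borel functions $G$ on $\Sigma\cap\mathbf C_r$,

$$\Big|\int_{\mathbf C_r}G\,d\lambda-\int_{B_r}\big(G(x,u_+)+G(x,u_-)\big)dx\Big|\le5\sup|G|\;\mu(S\cap\mathbf C_r).\tag{4}$$

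The same description of the fibres, together with (1), gives

$$|\{w>0\}\cap B_r|\le\mu\big(\mathbf C_r\cap(S\cup\{\Theta=1\})\big)=o(r^m).\tag{5}$$

## 3. A reverse Hölder inequality

**Lemma 1.** *If $\Theta<2$ in an open ball, then every $\mu_j$ is stationary there.*

*Proof.* A tangent cone as in (F4) consists of fewer than four half-hyperplanes, counted with multiplicity, whose conormals sum to zero. So it is either a plane of multiplicity one or three distinct half-hyperplanes.

In the second case, (F3) provides a small circle around the axis that meets $\Sigma$ in exactly three points, transversally. At each of them $f$ jumps by $\pm1$. This is impossible, since the jumps must sum to zero. Thus the singular set in the ball is $\mathcal H^{m-1}$-null.

Near a regular point, each $\mu_j$ equals $0$ or $\mu$, and so is stationary. Cover a compact part of the singular set by finitely many balls with $\sum t_i^{m-1}$ arbitrarily small. By (2), cutting off a test field on these balls changes the first variation of $\mu_j$ by $O(\sum t_i^{m-1})$. The lemma follows. ∎

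**Lemma 2.** *Let $n$ be a continuous unit vector field on $\mathbf B_{2\rho}(p)\subset\mathbf C_2$ with $|n-e|\le\varepsilon$. If $\int_{\mathbf B_{2\rho}(p)}|\nu-e|^2d\mu<\omega_m(\rho/2)^m$, then*

$$\int_{\mathbf B_\rho(p)}|\nu-n|^2d\mu\le C\int_{\mathbf B_{2\rho}(p)}|n^\top|^2d\mu .$$

*Proof.* Off $S$ we have $\nu\cdot n\ge0$, so $|\nu-n|^2\le2|n^\top|^2$. It remains to bound $\mu(S\cap\mathbf B_\rho(p))$.

On $S$ we have $|\nu-e|>1$. So for almost every $q\in S\cap\mathbf B_\rho(p)$ there is a largest $t\in\{\rho/2,\rho/4,\dots\}$ satisfying the first of the inequalities

$$\int_{\mathbf B_t(q)}|\nu-e|^2d\mu\ge\omega_m(t/2)^m,\qquad\int_{\mathbf B_{2t}(q)}|\nu-e|^2d\mu\le\omega_mt^m .\tag{6}$$

The second then holds by maximality or by the hypothesis. We claim that (6) implies

$$\mu\big(\mathbf B_{2t}(q)\cap\{|e^\top|>c\}\big)\ge ct^m,$$

with $c$ independent of $\varepsilon\le1$.

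Otherwise, rescaling gives a sequence of stationary currents in $\mathbf B_2(0)$ with bounded mass, satisfying (6) with $q=0$, $t=1$, and with $\int|e^\top|^2\to0$. A limit varifold is stationary and integral, and has horizontal tangent planes. Its weight is therefore invariant under horizontal translations, so it is a sum of horizontal discs with integer multiplicities.

After subtracting integers, the functions $f$ subconverge to an integer-valued function of $y$ alone. Hence the measures $|\nu-e|^2\mu=2(\mu+D_yf)$ also converge to a sum of horizontal discs with nonnegative integer multiplicities. By the first inequality in (6), one of these discs meets $\overline{\mathbf B}_1(0)$. Its area exceeds $\omega_m$, contradicting the second inequality. This proves the claim.

If $\varepsilon\le c/2$, the claim, (2) and Vitali's covering lemma give

$$\mu(S\cap\mathbf B_\rho(p))\le C\mu\big(\mathbf B_{2\rho}(p)\cap\{|e^\top|>c\}\big)\le C\int_{\mathbf B_{2\rho}(p)}|n^\top|^2d\mu .\qquad∎$$

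**Proposition 3.** *Let $\Lambda=160$, let $\mathbf B_{\Lambda\rho}(p)\subset\mathbf C_2$, and let $n$ be a constant unit vector with $|n-e|\le\varepsilon$. Put $E=\rho^{-m}\int_{\mathbf B_{\Lambda\rho}(p)}|\nu-n|^2d\mu$. Then*

$$\int_{\mathbf B_\rho(p)}|\nu-n|^2d\mu\le CE^{1/2}\int_{\mathbf B_{\Lambda\rho}(p)}|\nu-n|\,d\mu .$$

*Proof.* Since $|\nu-n|\le2$, we may assume $E\le\varepsilon$. Lemma 2 then applies, so it suffices to bound $\int_{\mathbf B_{2\rho}(p)}|n^\top|^2d\mu$.

Let $\sigma$ be $\mu$ or some $\mu_j$. Suppose it is stationary in $\mathbf B_t(q)$ and has density at least $k$ at $q$. The function $l=(X-q)\cdot n$ satisfies $\Delta_Tl^2\ge0$ and $|l|\le|(X-q)\cdot\nu|+t|\nu-n|$ in this ball. So (F1) and (F2) give

$$\sup_{\operatorname{spt}\sigma\cap\mathbf B_{t/2}(q)}l^2\le Ct^{2-m}\Big(\sigma(\mathbf B_t(q))-k\omega_mt^m+\int_{\mathbf B_t(q)}|\nu-n|^2d\sigma\Big).\tag{7}$$

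In each of two cases we deduce

$$|l|\le C\rho E^{1/2}\quad\text{on }\operatorname{spt}\sigma\cap\mathbf B_{3\rho}(p).\tag{8}$$

*Case 1: $\Theta<2$ in $\mathbf B_{15\rho}(p)$.* Let $\sigma$ be any $\mu_j$ whose support contains a point $q\in\mathbf B_{3\rho}(p)$. By Lemma 1, (7) applies with $k=1$ and $t=12\rho$. On each line parallel to $n$, the net increment of $1_{\{f\ge j\}}$ has absolute value at most one. Hence $\int_{\mathbf B_t(q)}\nu\cdot n\,d\sigma\le\omega_mt^m$. Since $1-\nu\cdot n=\frac12|\nu-n|^2$, we get $\sigma(\mathbf B_t(q))\le\omega_mt^m+\rho^mE$, and (8) follows.

*Case 2: $\Theta(q)\ge2$ for some $q\in\mathbf B_{15\rho}(p)$.* Take $\sigma=\mu$, $k=2$ and $t=36\rho$. By (2) and (7) at radius $4t$, we have $l^2\le C\varepsilon t^2$ on $\Sigma\cap\mathbf B_{2t}(q)$.

Let $\Gamma$ be the cylinder centered at $q$ with axis $n$, radius $t$ and height $2t$. The function $f$ is constant near each end of $\Gamma$, so $\int_\Gamma\nu\cdot n\,d\mu=d\,\omega_mt^m$ for an integer $d$. As $\Sigma\cap\Gamma\subset\mathbf B_{(1+C\varepsilon)t}(q)$, (2) forces $d\le2$. Therefore $\mu(\mathbf B_t(q))\le\mu(\Gamma)\le2\omega_mt^m+\rho^mE$, and (7) gives (8).

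Now test the stationarity of $\sigma$ with $\zeta l\,n$, where $\zeta$ is a cutoff between $\mathbf B_{2\rho}(p)$ and $\mathbf B_{3\rho}(p)$. By (8) and $|n^\top|\le|\nu-n|$,

$$\int\zeta|n^\top|^2d\sigma=-\int l\,\nabla\zeta\cdot n^\top d\sigma\le CE^{1/2}\int_{\mathbf B_{3\rho}(p)}|\nu-n|\,d\sigma .$$

This finishes Case 2. In Case 1, sum over $j$. ∎

## 4. Comparison with a minimal graph

Put $F(P)=\sqrt{1+|P|^2}$ and $a=\nabla F$. The minimal surface equation is $\mathcal M\phi:=\operatorname{div}a(\nabla\phi)=0$. For functions on $B_R$, write

$$\|\phi\|_R=\sup|\nabla\phi|+\sup|D^2\phi|+[D^2\phi]_{C^{1/2}}.$$

For $R,\delta\in(0,1]$, a **fit on $B_R$ with error $\delta$** is a solution of $\mathcal M\phi=0$ such that

$$\|\phi\|_R\le\varepsilon,\qquad|y-\phi(x)|\le\delta R\ \text{ on }\Sigma\cap\mathbf C_R .$$

A fit is smooth in $B_R$. Dilating $T$ and $\phi$ by $1/R$ gives a fit on $B_1$ with the same error. Given a fit, set

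$$z=y-\phi(x),\qquad n=\nabla z/|\nabla z|,\qquad g=|\nu-n| .$$

Then $|n-e|\le\varepsilon$, the field $n$ is $1$-Lipschitz, and $g\ge\frac12$ on $S$. The minimal surface equation reads $\Delta z=D^2z(n,n)$, so

$$|\Delta_Tz|=|D^2z(n,n)-D^2z(\nu,\nu)|\le C\varepsilon|n^\top|\le C\varepsilon|(\nabla z)^\top|.\tag{9}$$

For small $\varepsilon$, it follows that

$$\Delta_T\big((1+\varepsilon|X|^2)z^2\big)\ge2|(\nabla z)^\top|^2-C\varepsilon|z||(\nabla z)^\top|+2\varepsilon z^2\ge0.\tag{10}$$

Both (9) and (10) remain true if we only assume $\|\phi\|_R\le2\varepsilon$.

**Proposition 4.** *There is $\gamma=\gamma(m)\in(0,\frac16]$ such that, for every fit on $B_1$ with error $\delta\le c$ and every $s\in[\delta^{1/4},\frac12]$,*

$$\int_{\mathbf C_{1-s}}g^2d\mu\le Cs^{-2}\delta^2,\qquad\int_{\mathbf C_{1-s}}g^3d\mu\le Cs^{-2}\delta^{2+\gamma}.$$

*Proof.* Let $p\in\Sigma$, $\rho\ge\sqrt\delta$ and $\mathbf B_{3\rho}(p)\subset\mathbf C_1$. Over the projection of $\mathbf B_{2\rho}(p)$, the height of $\Sigma$ differs from that of $p$ by at most $4\varepsilon\rho$. By (2), this part of $\Sigma$ has mass at most $(2+C\varepsilon)\omega_m(2\rho)^m$. By (3), the integral of $|\nu-e|^2=2(1-\nu_y)$ over it is at most $C\varepsilon\rho^m$. So Lemma 2 applies.

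Testing stationarity with $\zeta^2z\nabla z$ and using (9) gives

$$\int\zeta^2|(\nabla z)^\top|^2d\mu\le C\int z^2(|\nabla\zeta|^2+\zeta^2)\,d\mu .$$

Together with Lemma 2, this yields

$$\int_{\mathbf B_\rho(p)}g^2d\mu\le C\delta^2\rho^{m-2}.\tag{11}$$

Covering by $Cs^{-m}$ balls of radius $s/6$ proves the first estimate, even on $\mathbf C_{1-s/2}$.

For the second, put $\Phi(R,t)=\int_{\mathbf C_R\cap\{g>t\}}g^2d\mu$. Let $R\le1-s/2$ and $t\ge\delta^{1/3}$. For almost every $p\in\mathbf C_R$ with $g(p)>t$, there is a largest $\rho\le\sqrt\delta$ such that $\int_{\mathbf B_\rho(p)}g^2d\mu\ge\omega_mt^2\rho^m$. Then

$$\int_{\mathbf B_{5\Lambda\rho}(p)}g^2d\mu\le Ct^2\rho^m,\tag{12}$$

by maximality if $5\Lambda\rho\le\sqrt\delta$, and by (11) otherwise.

On $\mathbf B_{\Lambda\rho}(p)$ we have $|n-n(p)|\le\Lambda\delta^{1/6}t$. Since $\delta$ is small, Proposition 3 with the vector $n(p)$ gives

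$$\int_{\mathbf B_{\Lambda\rho}(p)}g\,d\mu\ge ct\rho^m.$$

By (2) and (12), the sets $\{g\le t/M\}$ and $\{g>Mt\}$ contribute at most $Ct\rho^m/M$ to this integral. Fixing $M=M(m)$ large, we obtain

$$\int_{\mathbf B_{\Lambda\rho}(p)\cap\{t/M<g\le Mt\}}g^2d\mu\ge ct^2\rho^m .$$

Put $R'=R+\Lambda\sqrt\delta$. Vitali's lemma and (12) now give

$$\Phi(R,Mt)\le\Phi(R,t)\le C\big(\Phi(R',t/M)-\Phi(R',Mt)\big)\le C\big(\Phi(R',t/M)-\Phi(R,Mt)\big).$$

Hence $\Phi(R,Mt)\le\theta\,\Phi(R',t/M)$ with $\theta=C/(C+1)<1$.

Starting from $\Phi(1-s,\delta^{1/6})$, apply this inequality $k$ times, where $k$ is the largest integer with $M^{2k}\le\delta^{-1/6}$. The levels stay at least $\delta^{1/3}$, and the radius grows by $k\Lambda\sqrt\delta\le s/2$. Since $\theta^k\le C\delta^\gamma$ for some $\gamma\in(0,\frac16]$, we get $\Phi(1-s,\delta^{1/6})\le Cs^{-2}\delta^{2+\gamma}$. Finally, use $g^3\le\delta^{1/6}g^2$ where $g\le\delta^{1/6}$, and $g^3\le2g^2$ elsewhere. ∎

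We next linearize the first variation at a fit. Off $S$, let $P=-\nu_x/\nu_y$ be the slope of $\Sigma$, and put

$$\xi=P-\nabla\phi,\qquad a_0=a(\nabla\phi),\qquad A=D^2F(\nabla\phi),\qquad L=\operatorname{div}(A\nabla\,\cdot\,).$$

Then $|\xi|\le Cg$, $\operatorname{div}a_0=0$, and $a(P)=a_0+A\xi+O(g^2)$.

**Lemma 5.** *Let $\phi$ be a fit on $B_R$, let $r<R$, and put $\mathcal E=\int_{\mathbf C_r}(g^3+|z|g^2)\,d\mu$. If the function $\zeta(x)$ and the field $Y(x)\in\mathbb R^m$ are $1$-Lipschitz and vanish outside $B_r$, then*

$$\int\big(z^2\operatorname{div}Y+2z\,Y\cdot\xi\big)\,d\lambda=O(\mathcal E),\tag{13}$$

$$\int A\xi\cdot(\zeta\xi+z\nabla\zeta)\,d\lambda=O(\mathcal E),\tag{14}$$

$$\int\big((A\xi\cdot\xi)\operatorname{div}Y-2\xi\cdot DY\,A\xi+(\partial_YA)\xi\cdot\xi\big)\,d\lambda=O(\mathcal E).\tag{15}$$

*Moreover, for every $\zeta\in C_c^\infty(B_r)$,*

$$\Big|\int(h-\phi)L\zeta\,dx\Big|\le C\sup\big(|\nabla\zeta|+|L\zeta|\big)\int_{\mathbf C_r}g^2d\mu.\tag{16}$$

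*Proof.* The projection of $\lambda$ to $\mathbb R^m$ is absolutely continuous, so by approximation we may take $\zeta,Y\in C_c^\infty(B_r)$. Functions are tacitly cut off in $y$ away from $\Sigma$. Note that $\mu(S\cap\mathbf C_r)\le C\int_{\mathbf C_r}g^3d\mu$.

For $k=0,1,2$, the field $Z=(-\partial_y(z^k)Y,\operatorname{div}_x(z^kY))$ is divergence free. So $\int Z\cdot\nu\,d\mu=0$ by (F5), which gives

$$\Big|\int\big(z^k\operatorname{div}Y+kz^{k-1}Y\cdot\xi\big)d\lambda\Big|\le C\sup\big(|Y|+|\operatorname{div}Y|\big)\,\mu(S\cap\mathbf C_r).\tag{17}$$

This needs no Lipschitz bound on $Y$. The case $k=2$ proves (13).

For $Z=(Y(x),v(x,y))$, direct computation off $S$ gives

$$\operatorname{div}_TZ\,d\mu=\big[F(P)\operatorname{div}Y-P\cdot DY\,a(P)+a(P)\cdot(\nabla_xv+P\,\partial_yv)\big]\,d\lambda .$$

By stationarity, the $\lambda$-integral of the bracket is $O(\sup_\Sigma|DZ|\,\mu(S\cap\mathbf C_r))$. We make three choices of $Z$.

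For $Z=(0,\zeta z)$, the bracket is $a(P)\cdot(\zeta\xi+z\nabla\zeta)$. Subtracting (17) with $k=1$ and the field $\zeta a_0$ gives (14).

For $Z=(0,\zeta)$, the bracket is $a(P)\cdot\nabla\zeta$. Subtract (17) with $k=0$ and the field $\zeta a_0$, and then with $k=1$ and the field $A\nabla\zeta$. This bounds $|\int zL\zeta\,d\lambda|$ by the right side of (16). Now (4) gives (16).

For $Z=(Y,Y\cdot\nabla\phi)$, the bracket is

$$F(P)\operatorname{div}Y-\xi\cdot DY\,a(P)+a(P)\cdot D^2\phi\,Y .$$

Expand it in $\xi$. The term of order zero is $\operatorname{div}(F(\nabla\phi)Y)$. The term of order one is $W\cdot\xi$, where $W^i=\sum_j\partial_j(a_0^iY^j-a_0^jY^i)$ satisfies $|W|\le C$ and $\operatorname{div}W=0$. By (17), both terms have integral $O(\mathcal E)$. The term of order two is half the integrand of (15), and the remainder is $O(g^3)$. ∎

The next proposition moves a fit close to the midpoint function $h$. The new error is then controlled by the thickness.

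**Proposition 6.** *There is $b=b(m)$ with the following property. Let $0<s\le\frac12$, let $\phi$ be a fit on $B_R$ with error $\delta\le s^b$, and put $R'=(1-s)R$. Then there is a solution of $\mathcal M\tilde\phi=0$ on $B_{R'}$ such that*

$$\|\tilde\phi-\phi\|_{R'}\le s^{-b}R^{-2}\delta,\qquad\int_{B_{R'}}(h-\tilde\phi)^2dx\le s^{-b}R^{m+2}\delta^3,\tag{18}$$

$$\sup_{\Sigma\cap\mathbf C_{R'}}\Big(\frac{y-\tilde\phi}{R'}\Big)^2\le s^{-b}\big(R^{-m-2}H(R)+\delta^3\big).\tag{19}$$

*Proof.* By scaling, take $R=1$. Write $\lesssim$ for an inequality up to a factor $s^{-C}$. As $s\le\frac12$, such factors absorb constants. We choose $b$ at the end, so large that all the quantities $s^{-C}\delta$ below are as small as needed. Let $B'=B_{1-s/3}$ and $B''=B_{1-2s/3}$.

The maximum principle and the $W^{2,p}$ estimate give $\sup|\nabla\zeta|\le C\sup|L\zeta|$ for $\zeta\in C_c^\infty(B')$. By (16) and Proposition 4,

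$$\Big|\int(h-\phi)L\zeta\,dx\Big|\lesssim\delta^2\sup|L\zeta| .$$

By the Hahn–Banach and Riesz theorems, there is a measure $\kappa$ on $B'$ of total variation $\lesssim\delta^2$ such that $v=h-\phi-\kappa$ solves $Lv=0$ in distributions. By elliptic regularity, $v$ is a smooth function. Since $|h-\phi|\le\delta$, we have $\|v\|_{L^1(B')}\lesssim\delta$. With the interior estimates for $L$, this gives

$$\|h-\phi-v\|_{L^1(B')}\lesssim\delta^2,\qquad\|v\|_{C^{2,1/2}(B'')}\lesssim\delta .$$

Since $\mathcal M\phi=0$ and $Lv=0$, we get $\|\mathcal M(\phi+v)\|_{C^{1/2}(B'')}\lesssim\delta^2$.

The map $u\mapsto(\mathcal Mu,u|_{\partial B''})$ on $C^{2,1/2}(\overline{B''})$ has the invertible differential $u\mapsto(\Delta u,u|_{\partial B''})$ at $0$. The inverse function theorem applies with constants depending only on $m$, because the radius of $B''$ lies in $[\frac23,1]$. Since $0\in\Sigma$, we have $\|\phi+v\|_{C^{2,1/2}}\le C\varepsilon$. We therefore obtain a solution of $\mathcal M\tilde\phi=0$ with

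$$\|\tilde\phi-\phi-v\|_{C^{2,1/2}(B'')}\lesssim\delta^2.$$

On $B''$ we now have $\|h-\tilde\phi\|_{L^1}\lesssim\delta^2$ and $|h-\tilde\phi|\lesssim\delta$. This proves (18), even on $B''$.

For (19), use the identity

$$(u_+-\tilde\phi)^2+(u_--\tilde\phi)^2=2w^2+2(h-\tilde\phi)^2.\tag{20}$$

Over $B''$ we have $\eta_1\ge cs^3$ and $|y-\tilde\phi|\lesssim\delta$ on $\Sigma$, and the mass of $S$ is $\lesssim\delta^2$. Also $\mu\le2\lambda$ off $S$. So (4) and (20) give

$$\int_{B''\times\mathbb R}(y-\tilde\phi)^2d\mu\lesssim H(1)+\delta^3 .$$

Apply (10) to $\tilde\phi$, and use (F2) on balls of radius $s/3$. ∎

## 5. Two iterations

We first iterate Proposition 6 by halving the radius.

**Lemma 7.** *For every $k$ and all sufficiently small $r$, there is a fit $\phi$ on $B_r$ with error $r^k$ and $\|\phi\|_r\le\varepsilon/2$. In particular, $H$ vanishes to infinite order at $0$. Moreover, $|y|\le C|x|^2$ on $\Sigma\cap\mathbf C_1$, provided the initial dilation was large enough.*

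*Proof.* Put $\beta_j=2^{jm}|\{w>0\}\cap B_{2^{-j}}|$. By (5), $\beta_j\to0$. Choose the initial dilation so that $\sup\beta_j$ is very small and $\phi_0=0$ is a fit on $B_1$ with very small error $\delta_0$.

Given a fit $\phi_j$ on $B_{2^{-j}}$ with error $\delta_j$, we have $w\le2^{-j}\delta_j$ there. Proposition 6 with $s=\frac12$ gives $\phi_{j+1}$ with error $\delta_{j+1}$, where

$$\delta_{j+1}^2=2^b(2\beta_j+\delta_j)\,\delta_j^2 .$$

Inductively $\delta_{j+1}\le\delta_j/8$, and

$$\|\phi_{j+1}-\phi_j\|_{2^{-j-1}}\le2^b4^j\delta_j\le2^{-j-2}\varepsilon.$$

So the norms stay below $\varepsilon/2$ and the iteration continues. Since $\delta_{j+1}/\delta_j\to0$, the errors decay faster than every power of $2^{-j}$. This proves the first two assertions.

The vectors $\nabla\phi_j(0)$ converge to some $q$, with $|\nabla\phi_j(0)-q|\le2^{-j}$. Also $|\phi_j(0)|\le4^{-j}$ and $|D^2\phi_j|\le1$. Hence $|y-q\cdot x|\le C4^{-j}$ on $\Sigma\cap\mathbf C_{2^{-j}}$. Since $y=o(|x|)$ on $\Sigma$ and every vertical line meets $\Sigma$, we have $q=0$. ∎

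Next we iterate by halving the width of a collar around $B_r$. Fix the dimensional constants

$$K=(b+m+8)/\gamma,\qquad Q=2K+b+m+3 .$$

Note that $K\ge6(b+m+8)$.

**Lemma 8.** *Let $r$ be sufficiently small and let $0<\ell\le r$. Suppose that*

$$H(r(1+s))\le(2s)^Q\qquad\text{for }\ell\le s\le r.$$

*Then there is a fit $\phi$ on $B_{r(1+\ell/2)}$ with error $\ell^K$ such that $\int_{B_r}(h-\phi)^2dx\le\ell^{Q+2}$.*

*Proof.* Start with the number $s=2^j\ell$ that lies in $(r/2,r]$. Lemma 7 gives a fit on $B_{r(1+s)}$ with error $s^K$ and norm at most $\varepsilon/2$.

Given a fit on $B_{r(1+s)}$ with error $s^K$, where $\ell\le s\le r$, use Proposition 6 to pass to $B_{r(1+s/2)}$. The relative loss of radius is at least $s/4$, and $s^K\le(s/4)^b$. Since $s\le r$ and $r$ is small, the square of the new error is at most

$$(s/4)^{-b}\big(s^{-m-2}(2s)^Q+s^{3K}\big)\le Cs^{2K+1}\le(s/2)^{2K}.$$

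The norm increases by at most $(s/4)^{-b}s^{K-2}\le s$. These increments sum to at most $2r\le\varepsilon/2$, so we may keep halving $s$.

The step with $s=\ell$ gives the required fit. By (18), it satisfies $\int_{B_r}(h-\phi)^2dx\le(\ell/4)^{-b}\ell^{3K}\le\ell^{Q+2}$. ∎

## 6. Proof of Theorem B

Suppose first that $H$ vanishes near $0$. Fix a small $r$ and let $\ell\to0$ in Lemma 8. The fits subconverge in $C^2(\overline B_r)$ to a solution of the minimal surface equation whose graph contains $\Sigma\cap\mathbf C_r$. Since $f=0$ above this graph and $f=2$ below it, $T$ is twice the graph. So $0$ is regular.

Now suppose that $H(\rho)>0$ for all $\rho>0$. We derive a contradiction. A dot denotes $\rho\,\partial_\rho$, and $N=\dot H/H$.

### Step 1. The choice of radius

Let $r_0$ be small. By Lemma 7, $H(\rho)^{1/Q}\le\rho$ for $\rho\le r_0$. For $\tau>0$, consider on $(0,r_0]$ the function

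$$\Psi(\rho)=\log\rho-\sqrt\rho-H(\rho)^{1/Q}-\tau\log H(\rho).$$

As $H$ vanishes to infinite order, $\Psi\to+\infty$ at $0$. On $[r_0/2,r_0]$ we have $\Psi\ge\log(r_0/2)-2\sqrt{r_0}$. Fix $\tau\le\frac14$ so small that this lower bound exceeds $\Psi(r_0/8)$. Then $\Psi$ attains its minimum at some $r<r_0/2$.

Put $\ell=H(r)^{1/Q}\le r$. From now on, $H$, $N$ and their derivatives are evaluated at $r$ unless an argument is shown. The conditions $\dot\Psi=0$ and $\ddot\Psi\ge0$ give

$$(\tau+\ell/Q)\,N=1-\tfrac12\sqrt r,\qquad(\tau+\ell/Q)\,\dot N\le-\tfrac14\sqrt r .$$

Consequently

$$1\le N\le Q/\ell,\qquad\dot N\le-\tfrac14\sqrt r\,N.\tag{21}$$

Since $H$ is nondecreasing, the inequality $\Psi(r(1+s))\ge\Psi(r)$ gives $H(r(1+s))^{1/Q}\le\ell+s$ for $0\le s\le r$. So Lemma 8 applies. Let $\phi$ be the resulting fit.

### Step 2. The errors are $O(\ell^2H)$

Apply Proposition 4 after dilation, with $\delta=\ell^K$ and $s\ge\ell/4$. It gives

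$$\int_{\mathbf C_r}g^2d\mu\le C\ell^{2K-2},\qquad\mathcal E\le C\ell^{(2+\gamma)K-2}\le C\ell^{Q+2}=C\ell^2H .$$

Write $\eta=\eta_r$. By (4), the identity (20) for $\phi$, and Lemma 8,

$$\int z^2\eta\,d\lambda,\quad\int z^2\dot\eta\,d\lambda,\quad\int z^2\ddot\eta\,d\lambda\qquad\text{equal}\qquad H,\quad\dot H,\quad\ddot H\qquad\text{up to }O(\ell^2H).\tag{22}$$

By Lemma 7, $|\phi(x)|\le C|x|^2+\ell^K$ on $B_r$. Taking $|x|=\ell^{K/2}$ and using $|D^2\phi|\le1$, we find $|\nabla\phi(0)|\le C\ell^{K/2}$. Hence $|A(0)-\mathrm{Id}|\le C\ell^K$.

Replace $A$ by $A-A(0)+\mathrm{Id}$. This changes the integrals in (14) and (15) by at most

$$C\ell^K\int_{\mathbf C_r}(g^2+z^2)\,d\mu\le C\ell^{3K-2}\le C\ell^2H.$$

Thus (13)–(15) hold with error $O(\ell^2H)$ for a symmetric matrix $A$ with $A(0)=\mathrm{Id}$ and $|DA|\le C$.

### Step 3. The frequency inequality

On $B_r$, put $\alpha=Ax\cdot x/|x|^2$ and $V=Ax/\alpha$. Then

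$$\alpha=1+O(r),\qquad|\nabla\alpha|\le C,\qquad DV=\mathrm{Id}+O(r),\qquad V\cdot x=|x|^2 .$$

Also $\dot\eta\ge0$ and $\nabla\eta=-\dot\eta\,x/|x|^2$. Hence $V\cdot\nabla\eta=-\dot\eta$, and likewise $V\cdot\nabla\dot\eta=-\ddot\eta$. Define

$$I=\int z(V\cdot\xi)\eta\,d\lambda,\qquad I_1=\int z(V\cdot\xi)\dot\eta\,d\lambda,\qquad J=\int(V\cdot\xi)^2\eta\,d\lambda .$$

Write $\approx$ for equality up to $O(rNH)$, which absorbs the errors $O(\ell^2H)$. All test functions below have Lipschitz constant at most $C$.

Use (13) with $Y=\eta V$ and with $Y=\dot\eta V$. By (22),

$$2I=(N-m+O(r))H,\qquad2I_1\approx\ddot H-m\dot H.\tag{23}$$

Since $\ddot H/H-N^2=\dot N\le0$, these give $|I|\le CNH$ and $I_1\le CN^2H$.

Next use (14) with the two functions

$$\zeta_1=\frac{|x|^2\eta}\alpha,\qquad\zeta_2=\frac{r^2}{8\alpha}\Big(1-\frac{|x|^2}{r^2}\Big)_+^4 .$$

They satisfy $0\le\zeta_i\le Cr^2\eta$ and

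$$A\nabla\zeta_1=(2\eta-\dot\eta)V+O(\zeta_1),\qquad A\nabla\zeta_2=-\eta V+O(\zeta_2).$$

Put $G_i=\int\zeta_i\,A\xi\cdot\xi\,d\lambda\ge0$. By Cauchy–Schwarz, $\int\zeta_i|z||\xi|\,d\lambda\le Cr\sqrt{G_iH}$. So (14) gives

$$G_1\approx I_1-2I+O\big(r\sqrt{G_1H}\big),\qquad G_2\approx I+O\big(r\sqrt{G_2H}\big).$$

The bounds on $I$ and $I_1$ now imply $G_i\le CN^2H$. Therefore

$$G_1\approx I_1-2I,\qquad G_2\approx I,\tag{24}$$

and in particular $G_2\le CNH$.

Finally, use (15) with $Y=\zeta_2V$. Here

$$DY=-\frac\eta\alpha\,V\otimes x+\zeta_2(\mathrm{Id}+O(r)),\qquad\partial_YA=O(r\zeta_2),$$

so

$$G_1\approx2J+(m-2)G_2.\tag{25}$$

Combining (23)–(25), we obtain

$$\ddot H\approx m\dot H+2mI+4J\approx(2mN-m^2)H+4J .$$

By Cauchy–Schwarz, (22) and (23),

$$4J\ge\frac{(2I)^2}{\int z^2\eta\,d\lambda}\ge(N-m)^2H-CrNH ,$$

where we used $\ell^2N^2\le Q\ell N\le QrN$ from (21). Hence $\ddot H\ge N^2H-CrNH$, that is,

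$$\dot N\ge-CrN .$$

The constant $C$ is independent of $r_0$ and $\tau$. For small $r_0$, this contradicts the inequality $\dot N\le-\frac14\sqrt r\,N$ in (21). This proves Theorem B, and with it Theorem A. ∎

## References

- [All] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.
- [Alm] F. J. Almgren, *Almgren's Big Regularity Paper*, World Scientific, 2000.
- [BMW] S. Becker-Kahn, P. Minter, N. Wickramasekera, *On the nature of stationary integral varifolds near multiplicity 2 planes*, arXiv:2507.13148.
- [BDD] C. Brena, S. Decio, C. De Lellis, *Remarks and conjectures on stationary varifolds*, Rend. Lincei Mat. Appl. 36 (2025), 409–443.
- [BDF] C. Brena, C. De Lellis, F. Franceschini, *$C^\infty$ rectifiability of stationary varifolds*, preprint, 2025.
- [GL] N. Garofalo, F.-H. Lin, *Monotonicity properties of variational integrals, $A_p$ weights and unique continuation*, Indiana Univ. Math. J. 35 (1986), 245–268.
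- [Ge] F. W. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. 130 (1973), 265–277.
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [HaS] R. Hardt, L. Simon, *Boundary regularity and embedded solutions for the oriented Plateau problem*, Ann. of Math. 110 (1979), 439–486.
- [HS1] J. Hirsch, L. Spolaor, *Dimension of the singular set for 2-valued stationary Lipschitz graphs*, arXiv:2401.00279.
- [HS2] J. Hirsch, L. Spolaor, *Measure 0 of the singular set for 2-valued stationary hypercurrents*, arXiv preprint, September 2025.
- [KMW] B. Krummel, P. Minter, N. Wickramasekera, *A branch set stratification for stationary varifolds with epsilon-regularity*, arXiv:2606.01511.
- [O1] OpenAI, *Almost-everywhere regularity of stationary integral varifolds*, preprint, September 2026, github.com/openai/math.
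- [O2] OpenAI, *A codimension-one bound for the singular set of a stationary integral varifold*, preprint, October 2026, github.com/openai/math.
- [Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.
- [SW] L. Simon, N. Wickramasekera, *A frequency function and singular set bounds for branched minimal immersions*, Comm. Pure Appl. Math. 69 (2016), 1213–1258.
- [Wh] B. White, *Stratification of minimal surfaces, mean curvature flows, and harmonic maps*, J. Reine Angew. Math. 488 (1997), 1–35.
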